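\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Necessary and sufficient conditions for hypoellipticity]{Necessary and sufficient conditions for hypoellipticity in the infinitely degenerate regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
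\keywords{infinite degeneracy, hypoellipticity, local boundedness, Grushin operators, Aharonov--Bohm effect.}

\begin{abstract}
We characterize the hypoellipticity of $-\nabla\cdot A\nabla+b\cdot\nabla+b_0$, with smooth real coefficients and $b$ subunit, when the nonvanishing matrix $A\geq0$ is comparable to any diagonal matrix, or to $\diag(I,B(x))$ with any $B\geq0$. Hypoellipticity is equivalent to local boundedness of solutions, and to an inequality for the Dirichlet form on sets of small measure. This removes the subordination and differential hypotheses from a theorem of Korobenko and Sawyer, and replaces its sufficient condition by a necessary and sufficient one. For arbitrary $A$ our condition is still necessary, but an example shows that it is not sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Second order operators of finite type are hypoelliptic by H\"ormander's theorem \cite{Ho}. When the coefficients vanish to infinite order, the answer depends on the rate of vanishing and on the dimension. Let $f$ be smooth and positive away from $0$. Fedi\u{\i} \cite{Fe} showed that $\partial_1^2+f(x_1)\partial_2^2$ is always hypoelliptic. Kusuoka and Stroock \cite{KuStr} found, for monotone $f$, that $\partial_1^2+\partial_2^2+f(x_1)\partial_3^2$ is hypoelliptic exactly when $x_1\log f(x_1)\to0$. Following Hoshiro \cite{Hos}, Koike \cite{Koi} settled the case of $\partial_1^2+f(x_1)\partial_2^2+g(x_1)\partial_3^2$ with monotone $f,g$, and Morimoto and Morioka \cite{MoMo} characterized the hypoellipticity of this operator without monotonicity. Kohn \cite{Koh} and Korobenko and Rios \cite{KoRi} extended Fedi\u{\i}'s theorem to operators made of subelliptic blocks.

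General \emph{sufficient} conditions, involving logarithmic estimates for commutators with cutoff functions, are due to Morimoto \cite{Mor}, Wakabayashi and Suzuki \cite{WaSu} and Christ \cite{Chr}. Christ asks in \cite{Chr2} how closely hypoellipticity is tied to the existence of such cutoffs. The proofs of \emph{necessity} in the works above, and in \cite{AkKo}, use the exact form of the operator, typically to separate variables.

Korobenko and Sawyer \cite{KoSa} considered $\nabla\cdot A\nabla+b_0$ in the variables $(x,t)\in\R^m\times\R^{n-m}$, with $A(x,t)$ only \emph{comparable} to
\begin{equation}\label{KS}
\diag\big(I_m,\lambda_{m+1}(x),\dots,\lambda_n(x)\big),\qquad \lambda_j(x)>0\text{ for }x\neq0 .
\end{equation}
They proved that a condition of Koike type implies hypoellipticity, provided that $A$ is subordinate and its entries obey differential inequalities up to order four. They proved the converse for diagonal $A$ with monotone entries. They asked whether Koike's condition is necessary in general, whether the operators of \cite{KoRi} can be included, and whether subunit first order terms can be added.

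Here we give a necessary and sufficient condition for all matrices comparable to (\ref{KS}), with no further hypothesis and with subunit first order terms. The characterization holds in a much larger class. This class contains every nonvanishing smooth matrix comparable to a diagonal one, whatever its zero set and whichever variables its entries depend on. Within the class, \emph{an operator is hypoelliptic if and only if its $L^2$ null solutions are locally bounded}, and this property depends only on the comparability class of $A$. It is natural to expect the equivalence with boundedness for every smooth $A\geq0$. We show that this is false.

Two earlier results point toward the equivalence. Korobenko, Rios, Sawyer and Shen \cite{KoRiSaSh} showed that the Kusuoka--Stroock condition also governs local boundedness for a family of rough operators. Rios, Sawyer and Wheeden \cite{RiSaWh} proved smoothness of continuous weak solutions of certain infinitely degenerate equations. The sufficiency of (\ref{pair}) below, for the matrices (\ref{KS}), is close to what the criteria of \cite{Mor,WaSu} give. The main new points are the necessity, the passage from boundedness to smoothness, and the counterexample.

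We borrow several tools: Agmon's weighted estimates \cite{Ag}, Moser's logarithmic test function \cite{Mos}, and the global regularity argument of Kohn and Nirenberg \cite{KoNi}. Our condition on small sets resembles the cutoff inequalities of Barlow and Bass \cite{BaBa}. The use of the Aharonov--Bohm effect in the counterexample is inspired by Christ and Fu \cite{ChFu}.

\section{Statement of main hypoellipticity theorems}

Throughout, $A$ is a smooth, real, symmetric, positive semidefinite matrix function on an open set $\Omega\subset\R^n$, with $A(z)\neq0$ for every $z$. (If $A(z_0)=0$, then $\nabla\cdot A\nabla$ annihilates $\delta_{z_0}$.) We consider
\begin{equation}\label{L}
L=-\nabla\cdot A\nabla+b\cdot\nabla+b_0 ,
\end{equation}
where $b$ and $b_0$ are smooth and real, and $b$ is \emph{subunit}, meaning that $(b\cdot\xi)^2\leq CA\xi\cdot\xi$ on compact sets. Terms $\nabla\cdot(b'u)$ with $b'$ subunit are thereby included. We write $A\sim A'$ if $cA'\leq A\leq CA'$ on compact sets, and we put
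\[
\Gamma(f)=A\nabla f\cdot\nabla f,\qquad Q(f)=\int\Gamma(f),\qquad \|f\|=\|f\|_{L^2}.
\]
A \emph{condenser} in an open set $U$ is a pair $(K,O)$ with $K$ compact, $O$ open and $K\subset O\Subset U$. A \emph{cutoff} for $(K,O)$ is a Lipschitz function $0\leq\psi\leq1$ that equals $1$ on $K$ and vanishes off $O$.

We start with operators of Grushin type.

\begin{theorem}\label{Grushin}
Let $\Omega=\Omega_1\times\Omega_2\subset\R^m\times\R^{n-m}$ with $1\leq m<n$. Suppose that $A(x,t)\sim\diag(I_m,B(x))$ for some matrix function $B\geq0$.
\begin{enumerate}
\item $L$ is hypoelliptic if and only if each point of $\Omega_1$ has a neighbourhood $W$ with the following property. For every condenser in $W$, every $\eps>0$ and all sufficiently large $\eta\in\R^{n-m}$, there is a cutoff $\psi$ such that
\begin{equation}\tag{G}
\int\Big(1+\log^2|\eta|\,\big(\tr B+|\nabla\psi|^2\big)\Big)\phi^2\leq\eps\int\big(|\nabla\phi|^2+(B\eta\cdot\eta)\phi^2\big),\qquad\phi\in C_c^\infty(W).
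\end{equation}
\item If the set $\{B=0\}$ is totally disconnected, then \textup{(G)} can be replaced by
\begin{equation}\tag{K}
\log^2|\eta|\int(\tr B)\,\phi^2\leq\eps\int\big(|\nabla\phi|^2+(B\eta\cdot\eta)\phi^2\big),\qquad\phi\in C_c^\infty(W).
\end{equation}
\end{enumerate}
\end{theorem}

Recall the Koike functional $\mu(r,g)=\sup_{|x|\leq r}g(x)(r-|x|)$.

\begin{corollary}\label{Koike}
Let $\Omega=\R^n$ and let $A$ be comparable to (\ref{KS}).
\begin{enumerate}
\item $L$ is hypoelliptic if and only if there is a ball $W$ centred at $0\in\R^m$ such that, for all $i\neq j$, all $\eps>0$ and all $\tau\geq\tau(\eps)$,
\begin{equation}\label{pair}
\log^2\tau\int\lambda_i\phi^2\leq\eps\int\big(|\nabla\phi|^2+\tau^2\lambda_j\phi^2\big),\qquad\phi\in C_c^\infty(W).
\end{equation}
\item In particular, $L$ is hypoelliptic if for all $i\neq j$
\begin{equation}\label{koike}
\lim_{x\to0}\mu\big(|x|,\sqrt{\lambda_i}\big)\log\lambda_j(x)=0 .
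\end{equation}
\item Suppose that $\lambda_j(x')\leq C\lambda_j(x)$ for every $j$ whenever $|x'|\leq|x|$. If $L$ is hypoelliptic, then (\ref{koike}) holds for all $i,j$.
\end{enumerate}
\end{corollary}

\begin{remark}
The condition of \cite{KoSa} is equivalent to (\ref{koike}) for all $i,j$. Thus part (2) contains the sufficiency assertion of their main theorem, without subordination or differential inequalities. Part (3) shows that for monotone $\lambda_j$ the condition is necessary, with no assumption on the form of $A$. Without monotonicity it is not necessary. Indeed, let $\lambda(x)=e^{-1/x}$ for $x>0$ and $\lambda(x)=\exp(-e^{1/x^2})$ for $x<0$. Then $\partial_x^2+\lambda(x)\partial_t^2$ is hypoelliptic, but $\mu(|x|,\sqrt\lambda)\log\lambda(x)\to-\infty$ as $x\to0^-$. This answers the first problem of \cite{KoSa}.
\end{remark}

These results follow from a general theorem, which needs two definitions.

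\begin{definition}
We say that $A$ satisfies \textup{(S)}, respectively \textup{(P)}, if each point of $\Omega$ has a neighbourhood $U$ in which the following holds for every condenser and every $\eps>0$.
\begin{enumerate}
\item \textup{(Small sets.)} For every compact $E\subset U$ of sufficiently small positive measure $|E|$, there is a cutoff $\psi$ such that
\begin{equation}\tag{S}
\int\big(1+\log^2|E|\;\Gamma(\psi)\big)f^2\leq\eps\,Q(f)
\end{equation}
for all Lipschitz $f$ supported in $E$.
\item \textup{(Plane waves.)} For all sufficiently large $\zeta\in\R^n$, there is a cutoff $\psi$ such that
\begin{equation}\tag{P}
\int\big(1+\log^2|\zeta|\;\Gamma(\psi)\big)f^2\leq\eps\Big(Q(f)+\int(A\zeta\cdot\zeta)f^2\Big)
\end{equation}
for all Lipschitz $f$ with compact support in $U$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $2\leq p<\infty$. We call $A$ \emph{$p$-stable} if each point has a neighbourhood $U$ and constants $\kappa>1$ and $C$ such that, for all $f\in C_c^\infty(U)$ and all small $y\in\R^n$,
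\begin{equation}\label{stable}
\int A(z+y)\nabla f(z)\cdot\nabla f(z)\,dz\leq C\big(Q(f)+\|f\|_{L^p}^2+|y|^{4\kappa}\|\nabla^2f\|_{L^p}^2\big).
\end{equation}
We call $A$ \emph{stable} if it is $p$-stable for some $p$.
\end{definition}

Every smooth $A\geq0$ satisfies (\ref{stable}) with $\kappa=1$, by (\ref{temperate}) below. Stability asks for an arbitrarily small improvement.

\begin{theorem}\label{main}
Consider the following statements.
\begin{enumerate}
\item $L$ is hypoelliptic in $\Omega$.
\item For every open $O\subset\Omega$, every solution $u\in L^2_{\mathrm{loc}}(O)$ of $Lu=0$ is locally bounded.
\item $A$ satisfies \textup{(S)}.
\item $A$ satisfies \textup{(P)}.
\end{enumerate}
For every $A$ we have $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $A$ is stable, then $(1)$, $(2)$ and $(3)$ are equivalent. If $A$ is $2$-stable, then all four statements are equivalent.
\end{theorem}

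\begin{proposition}\label{classes}
\begin{enumerate}
\item If $A$ is comparable to a diagonal matrix function, then $A$ is $4$-stable.
\item If $A(x,t)\sim\diag(I_m,B(x))$, then $A$ is $2$-stable.
\item Let $z=(z^1,\dots,z^N)$ and $A\sim\diag\big(\lambda_1(z)A_1(z^1),\dots,\lambda_N(z)A_N(z^N)\big)$. Suppose that each $\lambda_k\geq0$ is smooth and independent of $z^k$. Suppose also that each $A_k\geq0$ is smooth and subelliptic, so that locally $\|g\|_{H^\eps}^2\leq C\int(A_k\nabla g\cdot\nabla g+g^2)$ for some $0<\eps<1$. Then $A$ is $4$-stable.
\end{enumerate}
\end{proposition}

\begin{remark}
Stability and \textup{(S)} are unchanged when $A$ is replaced by a comparable matrix, and they do not involve $b$ or $b_0$. So for stable matrices, hypoellipticity is invariant under comparability and under the addition of subunit lower order terms. This answers the third problem of \cite{KoSa}. By Proposition \ref{classes}(3), the hypoellipticity of the divergence form operators in \cite{KoRi} passes to every operator (\ref{L}) with a comparable matrix. This answers the second problem of \cite{KoSa} for such operators.
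\end{remark}

Stability cannot be omitted from Theorem \ref{main}.

\begin{theorem}\label{example}
There is a smooth $A\geq0$ on $\R^3$, of rank at least two everywhere and positive definite off a plane, with the following properties. The operator $L=-\nabla\cdot A\nabla$ satisfies statement $(2)$ of Theorem \ref{main}, and hence also $(3)$ and $(4)$, but $L$ is not hypoelliptic.
\end{theorem}

\subsection{Summary of the steps}
\begin{enumerate}
\item If solutions are bounded, then a subsolution living on a small set $E$ is $O(|E|^N)$ in the interior, for every $N$. Its logarithm yields the cutoff in (S).
\item Gluing the cutoffs that (S) provides for parallel slabs gives (P).
\item Condition (S) puts solutions in every $L^p$. Stability then shows that $L$ almost commutes with frequency localization. Together with (P), this gains a number $\gamma>0$ of derivatives that does not depend on the cutoffs.
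\item Interpolation transfers the gain to all Sobolev spaces, and we iterate.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}
All four statements are local, so we work near the origin, and we may suppose that $a_{11}(0)>0$. Multiply $A,b,b_0$ by $\theta^2,\theta,\theta$, where $\theta\in C_c^\infty(\Omega)$ equals $1$ near $0$. The coefficients are then in $C_c^\infty(\R^n)$. Write $U_r=\{|z|<r\}$, and let $U$ denote a small such ball on which the coefficients are unchanged.

Since $A(z-y)\geq0$, Taylor's formula gives
\begin{equation}\label{temperate}
A(z+y)\leq2A(z)+C|y|^2I .
\end{equation}
The matrix $\sqrt A$ is Lipschitz \cite[Theorem 5.2.3]{StVa}. An integration by parts therefore gives Friedrichs' inequality: for Schwartz kernels $k$,
\begin{equation}\label{Fried}
\big\|\sqrt A\,\nabla(k*f)-k*(\sqrt A\,\nabla f)\big\|\leq C\|f\|\int\big(|k|+|y||\nabla k|\big)\,dy .
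\end{equation}
The vector field $X=Ae_1\cdot\nabla$ is subunit and $Xz_1=a_{11}$. For Lipschitz $f,g$, with $f$ compactly supported,
\begin{equation}\label{X}
\Big|\int(Xg)f^2\Big|=\Big|\int g\,\big(2fXf+(\operatorname{div}X)f^2\big)\Big|\leq C\sup_{\supp f}|g|\;\|f\|\big(Q(f)^{1/2}+\|f\|\big).
\end{equation}
Taking $g=z_1$, we find for small $r$ that
\begin{equation}\label{Poinc}
\|f\|^2\leq Cr^2Q(f)\qquad\text{if }\supp f\subset U_r .
\end{equation}

Let $\E(f,g)=\int A\nabla f\cdot\nabla g+(b\cdot\nabla f+b_0f)g$. For real Lipschitz $w$ and $F=e^wf$,
\begin{equation}\label{Agmon}
\begin{split}
\E(f,e^{2w}f)&=Q(F)+\int\big(Fb\cdot\nabla F+(b_0-b\cdot\nabla w-\Gamma(w))F^2\big)\\
&\geq\tfrac12Q(F)-C_0\int(1+\Gamma(w))F^2 .
\end{split}
\end{equation}
For $\chi\in C_c^\infty$, the operator $[L,\chi]$ and its adjoint are each a subunit vector field plus a function. Hence the usual Caccioppoli argument gives $Q(\chi u)^{1/2}+\|[L,\chi]u\|\leq C\|u\|_{L^2(O)}$ whenever $u\in C^2(O)$, $Lu=0$ and $\supp\chi\subset O$. Estimates stated for real functions are applied to complex ones by taking real and imaginary parts.

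\begin{lemma}\label{solve}
For every $s_0>0$ there is $\Lambda>0$ with the following property. Let $V\geq0$ be smooth and bounded together with all its derivatives, and suppose that $Q(f)+\int Vf^2\geq\Lambda\|f\|^2$ for all $f\in C_c^\infty(\R^n)$. Then for $|s|\leq s_0+1$ and $g\in H^s$, the equation $(L+V)u=g$ has a unique solution $u=Gg\in H^s$. For $|s|\leq s_0$ and $\chi\in C_c^\infty$, the operators $G$ and $G[L,\chi]$ are bounded on $H^s$.
\end{lemma}

\begin{proof}
Let $|s|\leq s_0+4$ and $J=\langle\hbar D\rangle^s$, with $0<\hbar\leq1$. Uniformly in $\hbar$ we have $|\partial^\alpha\langle\hbar\xi\rangle^s|\leq C_\alpha\langle\hbar\xi\rangle^s\langle\xi\rangle^{-|\alpha|}$. By the symbolic calculus \cite[Chapter XVIII]{Ho2}, modulo operators that are uniformly bounded on $L^2$, the operator $JLJ^{-1}-L$ has the symbol
\[
-i\,\nabla_\xi\log\langle\hbar\xi\rangle^s\cdot\nabla_z(A\xi\cdot\xi).
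\]
This symbol is purely imaginary and uniformly of order one, so the symmetric part of $JLJ^{-1}-L$ is uniformly bounded on $L^2$. Also $JVJ^{-1}-V$ has norm at most $C_V\hbar$. For $u\in H^{s+2}$ and $v=Ju$, we get
\[
\re\langle J(L+V)u,v\rangle\geq Q(v)+\int V|v|^2-(C_1+C_V\hbar)\|v\|^2,
\]
where $C_1$ does not depend on $V$ or $\hbar$. Take $\Lambda=2C_1+4$ and $\hbar\leq1/C_V$. The right side is then at least $\frac12Q(v)+\|v\|^2$. Consequently
\[
\|u\|_{H^s}+\|Yu\|_{H^s}\leq C\|(L+V)u\|_{H^s},\qquad u\in H^{s+2},
\]
for every smooth subunit vector field $Y$. The adjoint $L^*$ also has the form (\ref{L}), so we may assume the same estimate for it.

The estimate at level $s-2$ gives uniqueness in $H^s$. The estimate for $L^*$ at level $-s$ and the Hahn--Banach theorem give existence and the boundedness of $G$, and likewise of $G^*$. Applying the estimate to $u=G^*g$ with $g\in H^{2-s}$ shows that $[L,\chi]^*G^*$ is bounded on $H^{-s}$. Duality completes the proof.
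\end{proof}

\subsection{Necessity}
The implication $(1)\Rightarrow(2)$ is trivial. Assume $(2)$. By (\ref{Poinc}) we can take $U$ so small that $a_{11}\geq c$ on $U$ and $\E(f,f)\geq c(Q(f)+\|f\|^2)$ on $H^1_0(U)$.

\begin{lemma}\label{sub}
For each condenser $(K,O)$ in $U$ there is $C$ such that $\sup_Kh\leq C\|h\|_{L^2(O)}$ whenever $h\in C^2(O)$, $h\geq0$ and $Lh\leq0$.
\end{lemma}

\begin{proof}
Let $0\leq\chi\in C_c^\infty(O)$ equal $1$ on an open set $O'\supset K$. For $\nu>0$, let $u_\nu\in H_0^1(U)$ solve $(L-\nu\Delta)u_\nu=[L,\chi]h$. Since
\[
|\langle[L,\chi]h,f\rangle|\leq C\|h\|_{L^2(O)}\big(Q(f)^{1/2}+\|f\|\big),
\]
we have $\|u_\nu\|\leq C\|h\|_{L^2(O)}$. Test the inequality $(L-\nu\Delta)(\chi h-u_\nu)\leq-\nu\Delta(\chi h)$ with $g=(\chi h-u_\nu)_+$. This gives
\[
c\|g\|^2+\nu\|\nabla g\|^2\leq\nu\|\nabla(\chi h)\|\,\|\nabla g\|,
\]
so $\|g\|\to0$ as $\nu\to0$. A weak limit $u$ of the $u_\nu$ therefore satisfies $u\geq\chi h$, $\|u\|\leq C\|h\|_{L^2(O)}$ and $Lu=0$ in $O'$. By $(2)$ and the closed graph theorem, $|u|\leq C\|u\|_{L^2(O')}$ almost everywhere on a neighbourhood of $K$.
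\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Fix a condenser $(K,O)$ in $U$, an open set $O_1$ with $K\subset O_1\Subset O$, and an integer $N\geq1$. Take $\Lambda$ from Lemma \ref{solve} with $s_0>n/2+2$. Enlarge it so that $b_0+\Lambda\geq1$ and $\E(f,f)+\Lambda\|f\|^2\geq0$. Fix nonnegative $\varphi,g\in C_c^\infty(\R^n\setminus\overline{O_1})$ with $\varphi=1$ on $U\setminus O$ and $g\geq(L+\Lambda)\varphi$.

Given a compact set $E\subset U$, choose $0\leq V_0\in C_c^\infty$ with $\{V_0>0\}=O_1\setminus E$. For $M>0$, Lemma \ref{solve} gives a $C^2$ solution of
\[
(L+\Lambda+MV_0)h=g
\]
that vanishes at infinity. Since $V_0\varphi=0$, the maximum principle gives $\varphi\leq h\leq\sup g$. Testing the equation with $h$ gives $M\int V_0h^2\leq C$. We can therefore fix $M$ so large that $\|h\|_{L^2(O_1\setminus E)}\leq|E|^{N+1}$.

Choose compact sets $K=K_0\subset\dots\subset K_{2N+2}\subset O_1$, each in the interior of the next. As $Lh\leq0$ in $O_1$, Lemma \ref{sub} gives
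\[
\sup_{K_i}h\leq C_N|E|^{1/2}\sup_{K_{i+1}}h+C_N|E|^{N+1}.
\]
Hence $h\leq\frac12|E|^N$ on $K$ when $|E|$ is small enough. Put $H=h+\frac12|E|^N$ and $w=\log H$. Then $w\leq N\log|E|<0$ on $K$, $w\geq0$ on $U\setminus O$, and $(L+\Lambda)H\geq0$ on $E$. For $f$ supported in $E$, testing with $f^2/H$ gives
\[
\int\Gamma(w)f^2\leq\int\big(2fA\nabla w\cdot\nabla f+f^2b\cdot\nabla w+(b_0+\Lambda)f^2\big).
\]
By Cauchy--Schwarz and (\ref{Poinc}), $\int\Gamma(w)f^2\leq C_2Q(f)$, with $C_2$ independent of $N$ and $E$. Let $\psi$ be the truncation of $w/(N\log|E|)$ to $[0,1]$, extended by zero outside $U$. It is a cutoff for $(K,O)$, and
\begin{equation}\label{half}
\log^2|E|\int\Gamma(\psi)f^2\leq C_2N^{-2}Q(f).
\end{equation}

It remains to show that $\|f\|^2\leq\eps Q(f)$. Take balls $U'\Subset U''\Subset U$, let $E\subset U'$, and let $r>0$. For the integers $k$ with $|k|\leq1+r^{-1}\operatorname{diam}U$, let $\psi_k$ be the cutoff just constructed for the condenser
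\[
\big(\overline{U'}\cap\{z_1\geq kr\},\ U''\cap\{z_1>(k-1)r\}\big).
\]
For a suitable constant $c'$, the function $\Psi=c'+r\sum\psi_k$ satisfies $|z_1-\Psi|\leq2r$ on $U'$. By (\ref{half}), $\|fX\Psi\|^2\leq r^2Q(f)$ if $|E|$ is small in terms of $r$. Now (\ref{X}) with $g=z_1-\Psi$ gives
\[
c\|f\|^2\leq\int a_{11}f^2=\int(Xg)f^2+\int(X\Psi)f^2\leq Cr\|f\|\big(Q(f)^{1/2}+\|f\|\big).
\]
So $\|f\|^2\leq Cr^2Q(f)$ for small $r$, and (S) holds in $U'$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
Let (S) hold in $U$, and let $(K,O)$ be a condenser in a ball $U'\Subset U$. Choose $\theta\in C_c^\infty(-1,1)$ with $\sum_k\theta(\cdot-k)^2=1$, and put $\theta_k(z)=\theta(|\zeta|^{-1/2}\zeta\cdot z-k)$. We keep only those $k$ for which $\theta_k\not\equiv0$ on $U'$.

The slab $E_k=\overline{U'}\cap\supp\theta_k$ has measure at most $C|\zeta|^{-1/2}$. Hence $\log^2|\zeta|\leq9\log^2|E_k|$ for large $\zeta$. Let $\psi_k$ be the cutoff that (S) provides for $E_k$. Then $\psi=\sum\theta_k^2\psi_k$ is a cutoff for $(K,O)$, and on $U'$
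\[
\Gamma(\psi)\leq2\sum\theta_k^2\Gamma(\psi_k)+8\sum\Gamma(\theta_k),\qquad\sum\Gamma(\theta_k)\leq C|\zeta|^{-1}A\zeta\cdot\zeta .
\]
Apply (S) to each $\theta_kf$, and use $\sum Q(\theta_kf)=Q(f)+\int\sum\Gamma(\theta_k)f^2$. The left side of (P) is then at most
\[
18\eps\,Q(f)+C|\zeta|^{-1}\log^2|\zeta|\int(A\zeta\cdot\zeta)f^2 .\qedhere
\]
\end{proof}

\subsection{Sufficiency}
We now assume that $A$ is $p$-stable, and either that (S) holds or that $p=2$ and (P) holds. In both cases (P) holds. We shrink $U$ so that all these hypotheses hold in $U$.

\subsubsection{Higher integrability}
Let $\omega=2-Mz_1^2$. With $M$ large and then $U$ small, we have $1\leq\omega\leq2$ and $L\omega\geq0$ on $U$.

\begin{lemma}\label{Lp}
For each condenser $(K,O)$ in $U$, all $C^2$ solutions of $Lu=0$ in $O$ satisfy $\|u\|_{L^p(K)}\leq C\|u\|_{L^2(O)}$.
\end{lemma}

\begin{proof}
We may assume that $p>2$, so that (S) holds, and that $u$ is real with $\|u\|_{L^2(O)}=1$. Take $K\subset O_1\Subset O$, and let $\chi\in C_c^\infty(O)$ equal $1$ near $\overline{O_1}$. For large $t$, let $g=(u-t\omega)_+$ and $E=\supp\chi\cap\{u\geq t\omega\}$. Then $|E|\leq t^{-2}$, and we may suppose that $|E|>0$. Let $\psi$ be the cutoff for $(K,O_1)$ from (S), and put $w=N\psi\log t$.

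Since $L\omega\geq0$, we have $\E(g,\chi^2e^{2w}g)\leq0$. Since $w=0$ on $\supp\nabla\chi$, it follows that
\[
\E(\chi g,e^{2w}\chi g)=\E(g,\chi^2e^{2w}g)+\int\big(\Gamma(\chi)+\chi b\cdot\nabla\chi\big)g^2\leq C .
\]
By (\ref{Agmon}) and (S), the left side is at least $\|e^w\chi g\|^2$ for $t\geq t_N$, where $t_N$ does not depend on $u$. So $|K\cap\{u>2t+1\}|\leq Ct^{-2N}$. The same holds for $-u$, and we take $N=p$.
\end{proof}

\subsubsection{A commutator estimate}
With $\kappa$ as in (\ref{stable}), put
\[
\beta=\min\{1/3,\,1-1/\kappa\},\qquad\alpha=\frac{\beta}{n+3},\qquad\rho=\tau^{1-\alpha},
\]
where $\tau$ is large. Fix $k\in C_c^\infty(U_1)$ with $|\hat k|\geq c$ on $[-1,1]^n$. For $\xi\in\rho\Z^n$ with $\tau/2\leq|\xi|\leq3\tau$, let $P_\xi$ be convolution with $k_\xi(y)=\rho^nk(\rho y)e^{i\xi\cdot y}$. There are at most $C\tau^{n\alpha}$ such $\xi$, and
\begin{equation}\label{orth}
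c\int_{\tau\leq|\eta|\leq2\tau}|\hat f(\eta)|^2d\eta\leq\sum_\xi\|P_\xi f\|^2\leq C\|f\|^2 .
\end{equation}
Write $[f]=Q(f)^{1/2}+\|f\|_{L^p}$.

\begin{lemma}\label{comm}
For Lipschitz $f,g$ supported in a fixed compact subset $K_1$ of $U$,
\[
|\langle[L,P_\xi]f,g\rangle|\leq C\tau^{\alpha-\beta}[f][g].
\]
\end{lemma}

\begin{proof}
Let $S=\chi_1\,\vartheta(D/\tau)$, where $\vartheta\in C_c^\infty$ equals $1$ on $U_{10}$ and $\chi_1\in C_c^\infty(U)$ equals $1$ near $K_1$. The symbol of $P_\xi$ is $O(|\eta|^{-N})$ for $|\eta|\geq4\tau$, for every $N$. The coefficients of $L$ have rapidly decreasing Fourier transforms, and $\|(1-\chi_1)\vartheta(D/\tau)f\|=O(\tau^{-N})\|f\|$. Hence replacing $f,g$ by $Sf,Sg$ changes $\langle[L,P_\xi]f,g\rangle$ by $O(\tau^{-N})\|f\|\|g\|$.

By (\ref{Fried}) we have $[Sf]\leq C[f]$, and clearly $\|\nabla^jSf\|_{L^p}\leq C\tau^j\|f\|_{L^p}$. Put $d=\tau^{\beta-1}$, so that $d^\kappa\leq\tau^{-1}$ and $d^3\tau^2\leq1$. Stability gives
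\begin{equation}\label{shift}
\int\big|\sqrt A(z+y)\nabla Sf(z)\big|^2dz\leq C[f]^2,\qquad|y|\leq2d,
\end{equation}
and likewise for $g$.

Let $\E^{y'}$ be the form $\E$ with all coefficients evaluated at $z-y'$. For $|y|\leq1/\rho\leq d$, put $\Phi_y(y')=\E^{y'}\big(Sf(\cdot-y),\overline{Sg}\big)$. Then
\[
\langle[L,P_\xi]Sf,Sg\rangle=\int k_\xi(y)\big(\Phi_y(0)-\Phi_y(y)\big)\,dy .
\]
On the ball $|y'|\leq d$ we have $|\Phi_y|\leq C[f][g]$, by (\ref{shift}) and because $b$ is subunit. Differentiating the coefficients gives $|\nabla^3\Phi_y|\leq C\tau^2[f][g]$. Interpolation of derivatives on this ball yields
\[
|\nabla\Phi_y|\leq C(d^{-1}+d^2\tau^2)[f][g]\leq Cd^{-1}[f][g].
\]
Since $|y|/d\leq\tau^{\alpha-\beta}$ and $\|k_\xi\|_{L^1}\leq C$, the lemma follows.
\end{proof}

\subsubsection{A uniform gain of derivatives}

\begin{proposition}\label{gain}
Let $\gamma=\alpha/4$. If $O\Subset U$ and $\chi_0\in C_c^\infty(O)$, then all $C^2$ solutions of $Lu=0$ in $O$ satisfy $\|\chi_0u\|_{H^\gamma}\leq C\|u\|_{L^2(O)}$.
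\end{proposition}

\begin{proof}
Let $\|u\|_{L^2(O)}=1$ and $K=\supp\chi_0\subset O_1\Subset O$. Let $\chi\in C_c^\infty(O)$ equal $1$ near $\overline{O_1}$, and put $f=\chi u$. Then $Lf=0$ near $\overline{O_1}$. By Lemma \ref{Lp} and Caccioppoli's inequality, $[f]+\|Lf\|\leq C$.

For large $\tau$, the functions $v_\xi=P_\xi f$ are supported in a fixed compact subset of $U$. By (\ref{Fried}), $Q(v_\xi)\leq C\tau^{2\alpha}$. Moreover $(\nabla-i\xi)v_\xi=\rho P'_\xi f$, where $P'_\xi$ is defined with $\nabla k$ in place of $k$ and also satisfies the upper bound in (\ref{orth}). With $\zeta=\tau^{\alpha/4-1}\xi$, we obtain
\begin{equation}\label{pot}
\sum_\xi\int(A\zeta\cdot\zeta)|v_\xi|^2\leq C\tau^{\alpha/2-2}\sum_\xi\big(Q(v_\xi)+\rho^2\|P'_\xi f\|^2\big)\leq C\tau^{-3\alpha/2}.
\end{equation}

For each $\xi$, let $\psi$ be the cutoff for $(K,O_1)$ that (P) provides for $\zeta$, and put $w=\frac\alpha2\psi\log\tau$. Then $e^{2w}\leq\tau^\alpha$, with equality on $K$. Since $\frac\alpha2\log\tau\leq3\log|\zeta|$, condition (P) gives, for large $\tau$ and all Lipschitz $F$ with compact support in $U$,
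\begin{equation}\label{Pw}
(C_0+1)\int(1+\Gamma(w))|F|^2\leq\tfrac12Q(F)+\tfrac12\int(A\zeta\cdot\zeta)|F|^2 .
\end{equation}
Take $F=e^wv_\xi$ and use (\ref{Agmon}). Since $P_\xi Lf=0$ on $O_1$ and $w=0$ off $O_1$, we get
\begin{equation}\label{key}
\tau^\alpha\|v_\xi\|_{L^2(K)}^2\leq|\langle P_\xi Lf,v_\xi\rangle|+|\langle[L,P_\xi]f,e^{2w}v_\xi\rangle|+\tau^\alpha\int(A\zeta\cdot\zeta)|v_\xi|^2 .
\end{equation}

Now sum over $\xi$. The first and third terms have bounded sums, by (\ref{orth}) and (\ref{pot}). For the second term, (\ref{Pw}) with $F=v_\xi$ gives $\int\Gamma(w)|v_\xi|^2\leq C\tau^{2\alpha}$, and so $[e^{2w}v_\xi]\leq C\tau^{2\alpha}$. By Lemma \ref{comm}, the sum of the second terms is at most $C\tau^{(n+3)\alpha-\beta}=C$. Therefore
\[
\sum_\xi\|v_\xi\|_{L^2(K)}^2\leq C\tau^{-\alpha}.
\]
Finally, $\chi_0u=\chi_0f$, and $[P_\xi,\chi_0]$ has norm at most $C/\rho$. By (\ref{orth}),
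\[
\int_{\tau\leq|\eta|\leq2\tau}|\widehat{\chi_0u}|^2\leq C\tau^{-\alpha}+C\tau^{n\alpha}\rho^{-2}\leq C\tau^{-\alpha}.
\]
Summing over dyadic $\tau$ proves the proposition.
\end{proof}

\subsubsection{The bootstrap}
Let $u$ be a distribution with $Lu$ smooth near $0$. Let $M$ be any number so large that $u\in H^{-M}$ near $0$. Take $s_0=2M+n+3$, and take $\Lambda$ from Lemma \ref{solve}. Applying (\ref{Poinc}) to $f$ times a cutoff for $(\overline{U_r},U_{2r})$ gives
\[
\|f\|^2\leq Cr^2Q(f)+C_r\int_{|z|\geq r}f^2 .
\]
So for small $r$, Lemma \ref{solve} applies to a potential $V$ that vanishes on $U_{r/2}$ and is a large constant off $U_r$. Let $U'\subset U\cap U_{r/2}$ be a ball about $0$ on which $Lu$ is smooth and $u\in H^{-M}_{\mathrm{loc}}$.

Let $\chi_0,\chi\in C_c^\infty(U')$, with $\chi=1$ near $\supp\chi_0$, and put $T=\chi_0G[L,\chi]$. For $g\in C_c^\infty$, the function $G[L,\chi]g$ is $C^2$, has $L^2$ norm at most $C\|g\|$, and is annihilated by $L$ near $\supp\chi_0$. By Proposition \ref{gain}, $T$ is bounded from $L^2$ to $H^\gamma$. By Lemma \ref{solve}, $T$ is also bounded on $H^{2s}$ for $|s|\leq M$. Interpolation shows that $T$ maps $H^s$ to $H^{s+\gamma/2}$.

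If $u\in H^s_{\mathrm{loc}}(U')$ with $|s|\leq M$, then the uniqueness in Lemma \ref{solve} gives
\[
\chi_0u=\chi_0G(\chi Lu)+Tu\in H^{s+\gamma/2}.
\]
Thus $u\in H^{s+\gamma/2}_{\mathrm{loc}}(U')$, and finitely many steps give $u\in H^M_{\mathrm{loc}}(U')$. Both $M$ and the base point were arbitrary, so $L$ is hypoelliptic. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Proposition \ref{classes}}

\begin{lemma}\label{scalar}
Let $\lambda\geq0$ be smooth near the closure of a ball $U$. For $g$ supported in $U$ and small $y$,
\[
\int\lambda(z+y)g(z)^2dz\leq C\int\lambda g^2+C|y|^{9/4}\|g\|_{L^4}^2 .
\]
\end{lemma}

\begin{proof}
Let $d=|y|$ and $Z=\{z\in U:\lambda(z)\leq d^2,\ |\nabla^2\lambda(z)|\geq d^{1/4}\}$. Since $\lambda(z-y)\geq0$,
\[
\lambda(z+y)\leq2\lambda(z)+|\nabla^2\lambda(z)|d^2+Cd^3\leq C\big(\lambda(z)+d^{9/4}+d^2\mathbf 1_Z(z)\big).
\]
At each point of $Z$ we have $|\partial_e^2\lambda|\geq cd^{1/4}$ for one of the finitely many directions $e=e_i+e_j$. Divide each line parallel to $e$ into $O(d^{-1/4})$ segments of length $c'd^{1/4}$, with $c'$ small. On a segment containing such a point, $|\partial_e^2\lambda|\geq\frac c2d^{1/4}$ throughout. The part of that segment where $0\leq\lambda\leq d^2$ therefore has length $O(d^{7/8})$. Hence $|Z|\leq Cd^{5/8}$ and $\int_Zg^2\leq Cd^{5/16}\|g\|_{L^4}^2$.
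\end{proof}

\begin{proof}[Proof of Proposition \ref{classes}]
(1) We have $A\sim\diag(a_{11},\dots,a_{nn})$. Apply Lemma \ref{scalar} with $\lambda=a_{jj}$ and $g=\partial_jf$. Since
\begin{equation}\label{GN}
|y|^{9/4}\|\nabla f\|_{L^4}^2\leq C\big(\|f\|_{L^4}^2+|y|^{9/2}\|\nabla^2f\|_{L^4}^2\big),
\end{equation}
we obtain (\ref{stable}) with $\kappa=9/8$.

(2) We may replace $B$ by the lower right block of $A(x,t_0)$, which is smooth, and take $A=\diag(I_m,B)$. Only translations $y$ in the $x$ variables matter. Let $\phi=\hat f(\cdot,\eta)$ be the Fourier transform of $f$ in $t$, and let $V=B\eta\cdot\eta$. By (\ref{temperate}),
\[
V(x+y)\leq2V(x)+\min\{V(x+y),\,C|y|^2|\eta|^2\}.
\]
Multiply by $|\phi(x)|^2$ and integrate. In the last term use $|\phi(x)|^2\leq2|\phi(x+y)|^2+2|\phi(x+y)-\phi(x)|^2$. This gives
\[
\int V(x+y)|\phi|^2\leq4\int V|\phi|^2+C|y|^2|\eta|^2\min\big\{|y|^2\|\nabla\phi\|^2,\|\phi\|^2\big\}.
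\]
The last term is at most $C\|\nabla\phi\|^2$ if $|\eta|\leq|y|^{-2}$, and at most $C|y|^6|\eta|^4\|\phi\|^2$ otherwise. Integration in $\eta$ gives (\ref{stable}) with $p=2$ and $\kappa=3/2$.

(3) Let $\nabla_k$ be the gradient in $z^k$. By (\ref{temperate}), the contribution of the $k$th block to the left side of (\ref{stable}) is at most $\int\lambda_k(z+y)g^2$, where
\[
g^2=2A_k\nabla_kf\cdot\nabla_kf+C|y|^2|\nabla_kf|^2 .
\]
By Lemma \ref{scalar} and (\ref{GN}), it remains only to bound $|y|^2\int\lambda_k|\nabla_kf|^2$. We have $|y|^2|\xi|^2\leq|\xi|^{2\eps}+|y|^{4\kappa}|\xi|^4$, where $4\kappa=2+2/(1-\eps)>4$. Apply this inequality and the subelliptic estimate in the variable $z^k$. Then multiply by $\lambda_k$ and integrate in the other variables.
\end{proof}

\section{Proof of Theorem \ref{Grushin} and Corollary \ref{Koike}}

\subsection{The Grushin criterion}
By Theorem \ref{main} and Proposition \ref{classes}(2), $L$ is hypoelliptic if and only if (P) holds. All the conditions involved are invariant under comparability, so we may take $A=\diag(I_m,B(x))$ with $B$ smooth.

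Assume (G). By taking the maximum of finitely many cutoffs, it suffices to verify (P) for product condensers. Write $\zeta=(\xi,\eta)$. If $|\xi|\geq|\eta|$, then $A\zeta\cdot\zeta\geq|\zeta|^2/2$, and any fixed cutoff works. Otherwise use $\psi(x)\chi(t)$, with $\psi$ from (G) and $\chi$ fixed. Then $\Gamma(\psi\chi)\leq C(|\nabla\psi|^2+\tr B)$, and (P) follows by applying (G) for each $t$.

Conversely, assume (P) in a product of balls $W_0\times Y_0$. Take balls $W\Subset W_1\Subset W_0$ and $Y_1\Subset Y_2\Subset Y_0$, and let $\chi\in C_c^\infty(Y_0)$ equal $1$ on $Y_2$. Apply (P) with $\zeta=(0,\eta)$ and $f=\phi(x)\chi(t)$. The term $\eps\int(B\nabla\chi\cdot\nabla\chi)\phi^2$ can be absorbed on the left. So the cutoffs $\Psi$ from (P) satisfy
\[
\int\Big(1+\log^2|\eta|\int_{Y_2}\Gamma(\Psi)\,dt\Big)\phi^2\,dx\leq C\eps\int\big(|\nabla\phi|^2+(B\eta\cdot\eta)\phi^2\big).
\]
First use the condenser $(\overline W\times\overline{Y_1},W_1\times Y_2)$. For $x\in W$ and every unit vector $e$, we have $\int_{Y_2}|e\cdot\nabla_t\Psi|^2dt\geq c$. Hence $\int_{Y_2}\Gamma(\Psi)\,dt\geq c\tr B(x)$.

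Next, given $(K,O)$ in $W$, use the condenser $(K\times\overline{Y_1},O\times Y_2)$. The average $\psi(x)$ of $\Psi(x,\cdot)$ over $Y_1$ is a cutoff for $(K,O)$, and $|\nabla\psi|^2\leq C\int_{Y_2}\Gamma(\Psi)\,dt$. Adding the two resulting inequalities gives (G). This proves part (1).

For part (2), clearly (G) implies (K). Suppose that $Z=\{B=0\}$ is totally disconnected and that (K) holds. Given $(K,O)$, the compact set $Z\cap\overline O$ has a relatively open and closed subset $Z'$ with $Z\cap K\subset Z'\subset O$. So there is a smooth cutoff $\psi$ that is locally constant near $Z$, and then $|\nabla\psi|^2\leq C\tr B$. Moreover, for every $\eps>0$,
\[
\|\phi\|^2\leq\eps\|\nabla\phi\|^2+C_\eps\int(\tr B)\phi^2,\qquad\phi\in C_c^\infty(W).
\]
Otherwise Rellich's theorem would give a nonzero $H^1$ function vanishing off $Z$. That is impossible, because such a function is continuous on almost every coordinate line and $Z$ contains no segment. Hence (K) implies (G).\qed

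\subsection{Sufficiency of Koike's condition}
We turn to Corollary \ref{Koike}, where we may assume that the $\lambda_j$ are smooth. Condition (K) is trivial near any $x\neq0$. Near $0$, it gives (\ref{pair}) on taking $\eta=\tau e_j$. Conversely, (\ref{pair}) always holds for $i=j$, and it gives (K) on choosing $j$ with $|\eta_j|$ maximal. This proves part (1).

For part (2), assume (\ref{koike}) and write $\mu(r)=\mu(r,\sqrt{\lambda_i})$. We may suppose that $\lambda_j(0)=0$. Let $r=r(\tau)$ be the largest value of $|x|$ among the $x\in\overline W$ with $\lambda_j(x)\leq1/\tau$. Then $r\to0$ as $\tau\to\infty$, and (\ref{koike}) gives $\mu(r)\log\tau\to0$. With $R=r+\tau^{-1/4}$, we have $\mu(R)\leq\mu(r)+C\tau^{-1/4}$, so also $\mu(R)\log\tau\to0$.

Let $\chi$ equal $1$ for $|x|\leq r$ and $0$ for $|x|\geq R$, with $|\nabla\chi|\leq\tau^{1/4}$. For $|x|<R$ we have $\lambda_i(x)\leq\mu(R)^2(R-|x|)^{-2}$. As in \cite{KoSa}, Hardy's inequality applied to $\chi\phi$ gives
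\[
\int\lambda_i\phi^2\leq8\mu(R)^2\int|\nabla\phi|^2+C\tau^{1/2}\int_{|x|>r}\phi^2\leq8\mu(R)^2\int|\nabla\phi|^2+C\tau^{-1/2}\int\tau^2\lambda_j\phi^2 .
\]
This implies (\ref{pair}).

\subsection{Sharpness}
For part (3), suppose that $\mu(|x_k|,\sqrt{\lambda_i})\,|\log\lambda_j(x_k)|\geq c>0$ along a sequence $x_k\to0$. Then $\tau_k=\lambda_j(x_k)^{-1/2}\to\infty$. Let $x_k'$ attain the supremum that defines $\mu(|x_k|,\sqrt{\lambda_i})$, and put $\ell_k=|x_k|-|x_k'|$. On the annulus $|x_k'|\leq|x|\leq|x_k|$ we have $\lambda_i\geq c\lambda_i(x_k')$ and $\tau_k^2\lambda_j\leq C$. Test (\ref{pair}) with a bump function on a ball of radius $\ell_k/2$ in this annulus. The result is $\ell_k^2\lambda_i(x_k')\log^2\tau_k\to0$, which is a contradiction.\qed

\section{Proof of Theorem \ref{example}}

In the variables $(x_1,x_2,t)$, we take
\[
L=-\partial_1^2-\big(\partial_2+a(x)\partial_t\big)^2-V(x)\partial_t^2 ,
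\]
which has the form $-\nabla\cdot A\nabla$. The Fourier transform in $t$ gives the magnetic Schr\"odinger operators and forms
\[
H_\tau=-\partial_1^2-(\partial_2+i\tau a)^2+\tau^2V,\qquad q_\tau(\phi)=\langle H_\tau\phi,\phi\rangle .
\]
We build thin strips filled with magnetic vortices. A strip transmits only those frequencies for which most of its fluxes are nearly integral. Such frequencies are numerous enough to destroy smoothness, but too sparse to destroy boundedness.

\subsection{The construction}
For all large $k$, let $s_k=2^{2^k}$ and $\tau_k=2^{s_k}$. When $k$ is understood, write
\[
s=s_k,\qquad\ell=\frac1{ks},\qquad r=s^{-2}.
\]
All auxiliary functions below are chosen with derivatives of order $i$ bounded by $C_ir^{-i}$.

Tile the strip $\Sigma_k=\{1/s<x_2<4/s\}$ with squares of side $\ell$. Label the columns periodically by the integers $j$ with $s/k<j\leq s$, each occurring once per period. A period has length at most $1/k$. In a square with centre $(c_1,c_2)$ and label $j$, put
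\[
a(x)=2\pi2^{-j}\varphi_1(x_1-c_1)\,\varphi_2'(x_2-c_2).
\]
Here $\varphi_1(v)=1$ for $|v|\leq\ell/4-r/2$ and $\varphi_1(v)=0$ for $|v|\geq\ell/4+r/2$, while $\varphi_2(v)=0$ for $v\leq-r/2$ and $\varphi_2(v)=1$ for $v\geq r/2$. Put $a=0$ off the strips.

Call the points $(c_1\pm\ell/4,c_2)$ \emph{vortices}, and let $\mathcal N(\varrho)$ be the $\varrho$-neighbourhood of the vortices of $\Sigma_k$. In $\Sigma_k$ the magnetic field $\partial_1a$ is supported in $\mathcal N(r)$, with flux $\pm2\pi2^{-j}$ at each vortex.

Choose $0\leq\theta_k\leq1$, supported in $\{1.5/s\leq x_2\leq3.5/s\}\setminus\mathcal N(3r)$ and equal to $1$ on $\{2/s\leq x_2\leq3/s\}\setminus\mathcal N(4r)$. Put
\[
V=V_*+\sum_k\theta_k\,(\tau_k^{-2}-V_*),\qquad V_*=\exp(-|x_2|^{-1/2}).
\]
On $\Sigma_k$ we have $V\geq\tau_k^{-2}$ and $V_*\geq e^{-\sqrt s}$, and every derivative of $a$ and of $V$ is $O(s^{-N})$ for all $N$. So $a$ and $V$ are smooth, and $L$ is elliptic for $x_2\neq0$.

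We use Kato's inequality in two standard forms. First, $q_\tau(\phi)\geq\int\big(|\nabla|\phi||^2+\tau^2V|\phi|^2\big)$. Second, $|h|$ is subharmonic if $H_\tau h=0$. By the first, the Dirichlet inverse $G_\tau$ of $H_\tau$ on a fixed square is bounded on $L^2$, uniformly for real $\tau$.

\subsection{Lower bounds for $q_\tau$}
For large real $\tau$, define $k$ by $\tau_{k-1}^2<|\tau|\leq\tau_k^2$, and let $\sigma=\log|\tau|$. Let $\phi$ have compact support.

Outside $\Sigma_k\cup\{|x_2|\leq16\sigma^{-2}\}$ we have $\tau^2V\geq|\tau|$. On $\{3.5/s\leq x_2\leq4/s\}$ we have $\tau^2V\geq s^2$. Apply Poincar\'e's inequality in $x_2$ to $|\phi|$ on the intervals $[-32\sigma^{-2},16\sigma^{-2}]$ and $[1/s,4/s]$. This gives
\begin{equation}\label{low}
q_\tau(\phi)\geq c\sigma^4\int_{\R^2\setminus\Sigma_k}|\phi|^2+c\big(s^2+\tau^2\tau_k^{-2}\big)\int_{\Sigma_k}|\phi|^2 .
\end{equation}
Since $\sigma\leq2s$, and $a^2+V\leq1/s$ on $\Sigma_k$, it follows that
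\begin{equation}\label{tdir}
\sigma^2\int(a^2+V)|\phi|^2\leq o(1)\,q_\tau(\phi),\qquad|\tau|\to\infty .
\end{equation}

Call the label $j$, and each column carrying it, \emph{active} if $\dist(2^{-j}\tau,\Z)\geq1/4$. Let $\nu(\tau)$ be the number of active labels. Consider a circle of radius $\varrho\in(\ell/16,\ell/8)$ about a vortex in an active column. After a gauge transformation, the tangential magnetic derivative on this circle has eigenvalues $i\varrho^{-1}(l\pm2^{-j}\tau)$, $l\in\Z$. These are at least $1/(4\varrho)$ in modulus (compare \cite[Section 3]{ChFu}). Integrate over $\varrho$, and apply Poincar\'e's inequality to $|\phi|$ on the surrounding square. We find that the part of $q_\tau(\phi)$ coming from this square is at least $c\ell^{-2}$ times the integral of $|\phi|^2$ over the square.

Call $\tau$ \emph{critical} if $\tau_k^{1/k}\leq|\tau|\leq s^2\tau_k$. For critical $\tau$, let $m_\tau(x_1)=ks$ over the active columns and $m_\tau(x_1)=s$ over the others. For noncritical $\tau$, let $m_\tau=k\sigma$. The last paragraph and (\ref{low}) give, in both cases,
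\begin{equation}\label{m}
q_\tau(\phi)\geq c\int m_\tau(x_1)^2|\phi|^2 .
\end{equation}

\subsection{Solutions are locally bounded}
It suffices to work near a point $(x_1^0,0,0)$. Fix a small $\delta>0$, and let $R_i$ be the open square with centre $(x_1^0,0)$ and half-side $i\delta$.

Suppose that $H_\tau h=0$ in $R_3$, with $\tau$ large. Let $w_1(x_1)$ be the distance from $x_1$ to $\{|x_1-x_1^0|\geq2\delta\}$ in the metric $m_\tau\,|dx_1|$. Let $w_2(x_2)=|\tau|^{1/2}\min\{\delta,(2\delta-|x_2|)_+\}$, and put $w=\eps_0\min\{w_1,w_2\}$. For a fixed cutoff $\chi$ for $(\overline{R_2},R_3)$, we have
\[
q_\tau(\chi e^wh)=\int\big(|\nabla w|^2\chi^2e^{2w}+|\nabla\chi|^2\big)|h|^2 .
\]
If $\eps_0$ is a small constant, the first term is absorbed, by (\ref{m}) and because $\tau^2V\geq|\tau|$ for $|x_2|\geq\delta$. Hence $\|e^wh\|_{L^2(R_1)}\leq C\|h\|_{L^2(R_3)}$.

For critical $\tau$, each active column has length $1$ in the metric $m_\tau\,|dx_1|$, and an interval of length $\delta$ contains at least $\delta k/2$ periods. Since $|h|$ is subharmonic, we conclude that $\sup_{R_{1/2}}|h|\leq M(\tau)\|h\|_{L^2(R_3)}$, where
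\[
M(\tau)=Ce^{-c\delta s-c\delta k\nu(\tau)}\quad(\tau\text{ critical}),\qquad M(\tau)=C|\tau|^{-c\delta k}\quad(\tau\text{ noncritical}).
\]
For bounded $\tau$ we take $M(\tau)=C$.

We claim that $M$ is integrable. The label $j$ is active whenever the binary digits of $|\tau|$ in the places $2^{j-1}$ and $2^{j-2}$ differ. If $|\tau|$ is uniformly distributed on an interval $[l\tau_k,(l+1)\tau_k)$, these events are independent and have probability $1/2$. So the integral of $M$ over the $k$th critical range is at most
\[
Cs^2e^{-c\delta s}\,2^s\Big(\frac{1+e^{-c\delta k}}2\Big)^{s-s/k}\leq Cs^2e^{-c\delta s}\,2^{s/k}\big(1+e^{-c\delta k}\big)^s\leq e^{-c\delta s/2}
\]
for large $k$. The noncritical part of $M$ decreases rapidly, so the claim follows.

Now let $u$ be an $L^2$ solution of $Lu=0$ in $R_4\times(-4\delta,4\delta)$. Its mollifications in $t$ are again solutions, and they are smooth because $L$ is elliptic in $x$. So it suffices to bound a smooth solution of norm $1$ on $R_{1/2}\times(-\delta,\delta)$.

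Let $\chi\in C_c^\infty(-3\delta,3\delta)$ equal $1$ on $[-2\delta,2\delta]$. Then $L(\chi(t)u)=F_++F_-$, where $F_\pm$ is supported in $\{\pm t\geq2\delta\}$. By Caccioppoli's inequality, $\|F_\pm\|_{L^2(R_3\times\R)}\leq C$. With $G_\tau$ the Dirichlet inverse on $R_3$,
\[
\widehat{\chi u}(\cdot,\tau)=h_\tau+G_\tau\hat F_+(\cdot,\tau)+G_\tau\hat F_-(\cdot,\tau),\qquad H_\tau h_\tau=0,\quad\|h_\tau\|_{L^2(R_3)}\leq C .
\]
The contribution of $h_\tau$ to the Fourier inversion formula is at most $C\int M<\infty$.

For the other two terms we shift the contour. For real $\tau$ and $\tau'$,
\[
\re\langle H_{\tau+i\tau'}\phi,\phi\rangle=q_\tau(\phi)-\tau'^2\int(a^2+V)|\phi|^2 .
\]
By (\ref{tdir}), $G_\tau$ is therefore holomorphic and uniformly bounded on $L^2$ in the region where $|\re\tau|$ is large and $|\im\tau|\leq4\delta^{-1}\log|\re\tau|$. By elliptic regularity, it maps $L^2(R_3)$ to $L^\infty(R_{1/2})$ with norm $O(|\tau|^2)$ there. For $|t|\leq\delta$ and $\mp\im\tau\geq0$, we have $\|e^{it\tau}\hat F_\pm(\cdot,\tau)\|\leq Ce^{-\delta|\im\tau|}$.

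In the integral $\int e^{it\tau}G_\tau\hat F_\pm\,d\tau$, move the two tails to the curves $\im\tau=\mp4\delta^{-1}\log|\re\tau|$. This is legitimate because $F_\pm$ is smooth and compactly supported in $t$. On these curves the integrand is $O(|\tau|^{-2})$, so the integrals are bounded. This proves statement $(2)$ of Theorem \ref{main}.

\subsection{Failure of hypoellipticity}
Suppose that $L$ is hypoelliptic, and let $R=(-2,2)^2$ and $K=[-1,1]^2$. By the closed graph theorem, the $L^2$ norm of $\partial_t^Nu$ on $K\times(-1,1)$ is controlled by that of $u$ on $R\times(-2,2)$, for all solutions of $Lu=0$. Apply this to $u=e^{i\tau t}(\phi-G_\tau H_\tau\phi)$, with $G_\tau$ the Dirichlet inverse on $R$. For every $N$, all $\tau\geq1$ and all smooth $\phi$, we get
\begin{equation}\label{closed}
\|\phi\|_{L^2(K)}\leq C_N\big(\tau^{-N}\|\phi\|_{L^2(R)}+\|H_\tau\phi\|_{L^2(R)}\big).
\end{equation}
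We contradict this for $\tau=\tau_k$ with $k$ large.

Fix nonnegative $\varphi,g\in C_c^\infty(\{x_1>3,\ |x|<10\})$, with $\varphi=1$ on $[4,5]\times[-1,1]$ and $g\geq|\Delta\varphi|+\varphi$. Let $h>0$ solve $(-\Delta+\tau^2V)h=g$ in $\{|x|<10\}$, with zero boundary values. By the maximum principle, $\tau^{-2}\varphi\leq h\leq C$. Testing the equation with $f^2/h$ gives
\[
\int|\nabla\log h|^2f^2\leq4\int\big(|\nabla f|^2+\tau^2Vf^2\big).
\]

Let $f$ be the product of three cutoffs:
\begin{itemize}
\item a fixed cutoff in $x_1$, equal to $1$ on $[-1,5]$;
\item a cutoff in $x_2$, supported in $[2/s,3/s]$, equal to $1$ on the middle third, and with derivative $O(s)$;
\item the logarithmic cutoff that vanishes on $\mathcal N(4r)$ and equals $1$ off $\mathcal N(\ell/8)$.
\end{itemize}
There are $O(k^2s)$ relevant vortices, and each contributes $O(1/\log(\ell/r))=O(k^{-2})$ to $\int|\nabla f|^2$. Also $\tau^2V=1$ on $\supp f$. So the right side above is $O(s)$.

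The heights $x_2$ for which $f=1$ on the whole segment $[-1,5]\times\{x_2\}$ have measure at least $c/s$. For half of them, $\int_{-1}^5|\partial_1\log h|\,dx_1\leq Cs$. On those segments
\begin{equation}\label{hlow}
h\geq\tau^{-2}e^{-Cs}\geq\tau^{-C'} .
\end{equation}

In a square with centre $(c_1,c_2)$ and label $j$, put $\omega=\exp\big(-2\pi i\,2^{-j}\tau\,\varphi_2(x_2-c_2)\big)$ where $|x_1-c_1|<\ell/4$, and $\omega=1$ elsewhere. Since $2^{-j}\tau_k\in\Z$, the function $\omega$ is smooth on $\Sigma_k\setminus\mathcal N(r)$. On that set, $H_\tau\,\omega=\omega\,(-\Delta+\tau^2V)$ as operators.

Let $\chi$ be a cutoff supported in $\{1.1/s\leq x_2\leq3.9/s\}\setminus\mathcal N(r)$ and equal to $1$ on $\{1.4/s\leq x_2\leq3.6/s\}\setminus\mathcal N(2r)$. Within distance $r$ of $\supp\nabla\chi$ we have $V=V_*$, and hence $\tau^2V\geq\tau$. On discs of radius $r/2$ in this region, compare $h$ with a multiple of $\sum_i\cosh\big(\sqrt\tau(x_i-x_i')\big)$, where $x'$ is the centre of the disc. This comparison and interior elliptic estimates show that $h$ and $\nabla h$ are $O(\tau^{-N})$ on $R\cap\supp\nabla\chi$, for every $N$.

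So $\phi=\omega\chi h$ is bounded, and $\|H_\tau\phi\|_{L^2(R)}=O(\tau^{-N})$ for every $N$. But $\|\phi\|_{L^2(K)}\geq cs^{-1/2}\tau^{-C'}$ by (\ref{hlow}). This contradicts (\ref{closed}) and completes the proof.\qed

\section{Open problems}

\subsection{First problem}
For a general diagonal matrix we used (S) to obtain higher integrability. The simpler condition (P) is proved sufficient here only for $2$-stable matrices.

\begin{problem}
Does \textup{(P)} imply \textup{(S)} for every smooth diagonal matrix $A\geq0$?
\end{problem}

\subsection{Second problem}
We have not characterized hypoellipticity for arbitrary smooth $A\geq0$. By Theorem \ref{example}, such a characterization must detect more than local boundedness.

\begin{problem}
Are there smooth comparable matrices $A\sim A'$ for which $\nabla\cdot A\nabla$ is hypoelliptic and $\nabla\cdot A'\nabla$ is not?
\end{problem}

\end{document}
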